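# Kardar–Parisi–Zhang Statistics of a Localized Two-Dimensional Wave Packet: A Proof at Fixed Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the log-density of an Anderson localized wave packet in two dimensions fluctuates like a Kardar–Parisi–Zhang interface. We prove this for a Hermitian nearest-neighbor Hamiltonian with independent disorder of fixed strength. The proof treats the full unitary evolution, without a forward-scattering approximation or an energy filter. At distance $r$, it reduces the late-time log-density to a log-gamma polymer free energy with error $O(r^{1/4})$. This gives the exponents $1/3$ and $2/3$, the GUE Tracy–Widom law for a point source, the GOE law for a line source, and the Airy sheet for joint fluctuations. The mean density has a strictly larger localization length than the typical density.

*Introduction.—* Very different random systems can share the same limiting fluctuations. Sums of independent variables become Gaussian, while growing interfaces and directed polymers follow the laws of the Kardar–Parisi–Zhang (KPZ) class [1,2]. There is growing evidence that the tails of localized waves [3] in two dimensions belong to this class.

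The link originates in the forward-scattering approximation, which keeps only directed paths [4]. Within that approximation, and numerically beyond it, the log-conductance has Tracy–Widom (TW) statistics [5]. Mu, Gong and Lemarié [6] found the same behavior in simulated wave packets, whose density can be imaged in experiments. Later simulations covered boundary conditions, symmetry classes, eigenstates and Green functions [7,8]. The closest rigorous work is that of Kotowski and Virág [9], continued in [10]. They constructed a honeycomb operator whose inverse is a polymer partition function and studied its smallest eigenvalues.

These results do not determine the statistics of a wave packet. An initially peaked state contains all energies. At a generic energy the path weights have random signs, resonances and backscattering, and any one energy might dominate the far tail. Accordingly, the time-domain mapping in [6] is stated as a conjecture.

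Here we dress the operator of [9] with random masses and control all energies at once. We show that no energy produces a larger tail than the solvable energy $E=0$, up to an error below the KPZ scale. To our knowledge, this is the first proof of KPZ statistics for a localized wave packet at fixed disorder. Complete proofs are in the Supplemental Materials (SM).

*Model.—* Each cell $x\in\mathbb Z^2$ carries two orbitals $a_x,b_x$. The Hamiltonian is

$$
H=\Delta^{1/2}K\Delta^{1/2},\qquad 
K=\sum_x\big(g_x|b_x\rangle-|b_{x+e_1}\rangle-|b_{x+e_2}\rangle\big)\langle a_x|+\text{h.c.}\tag{1}
$$

This is a real nearest-neighbor hopping model on the honeycomb lattice. The $g_x$ are Gamma variables of shape $\theta$ and unit scale. The diagonal operator $\Delta$ equals $\Delta_x=e^{-MU_x}$ on cell $x$, where $\mathbb P(U_x>u)=(1+u)^{-10}$ for $u\ge0$. All these variables are independent. The eigenvalue equation is equivalent to $Kv=E\Delta^{-1}v$, so $1/\Delta_x$ acts as a mass. We fix $\theta\ge 2\cdot10^8$ and then a sufficiently large $M$. **Neither parameter depends on distance, time or sample size.**

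Write $|x|=|x_1|+|x_2|$ and $n(x)=x_1+x_2$. The sample is $\Lambda=[-L,L]^2$ with open boundaries, where $L=\lfloor C_0r\rfloor$ and $C_0\ge2$ is fixed. Set

$$x_k=(k,-k),\qquad y_k=(r+k,r-k).$$

The initial state is $\psi_0=\sum_x\mu_x|b_x\rangle$. For a *point source*, $\mu$ is concentrated on one cell $x_k$. For the *line source*, $\mu_{x_k}=(2L+1)^{-1/2}$ for all $|k|\le L$.

Let $|\psi_t(y)|^2$ be the probability in cell $y$. The late-time density $\rho(y)$ denotes either of the following:

- the time average $T^{-1}\int_0^T|\psi_t(y)|^2dt$, for any deterministic $T\in[e^{Cr^{1/4}},\infty]$;
- the instantaneous density $|\psi_t(y)|^2$, with $t$ uniform on $[0,T]$ and $T\to\infty$ taken before $r\to\infty$.

Here $C$ is a large constant independent of $r$. We write $\rho(x\to y)$ for a point source at $x$.

*Reduction to the directed polymer problem.—* Let $w_x=1/g_x$ and

$$
Z(x,y)=\sum_{\pi:x\to y}\ \prod_{z\in\pi}w_z,\qquad Z_\mu(y)=\sum_x\mu_xZ(x,y),
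$$

where $\pi$ runs over up-right paths. This is the log-gamma polymer [11], and $\langle a_y|K^{-1}|b_x\rangle=Z(x,y)$ [9]. With $\Psi$ the digamma function, put

$$\gamma=\Psi(\theta/2),\qquad \sigma=[-\Psi''(\theta/2)]^{1/3}.$$

For an orthonormal eigenbasis $\phi_\nu$ of $H$ on $\Lambda$, define the correlator $Q(x,y)=\sum_\nu|\phi_\nu(x)||\phi_\nu(y)|$. It bounds the propagator at all times. Finally, for $x$ on the source line, let $\tilde\mu_x=\sum_{x'}e^{-|x-x'|/8}\mu_{x'}$ be the source smoothed over a few cells.

**Theorem 1.** *With probability tending to one as $r\to\infty$, the whole spectrum is localized:*

$$Q(x,y)\le e^{Cr^{1/4}-|x-y|/2}\qquad\text{for all }x,y\in\Lambda.\tag{2}$$

*Moreover, simultaneously for all the sources above and all $y\in\Lambda$ with $n(y)\ge r$,*

$$
e^{-Cr^{1/4}}Z_\mu(y)\ \le\ \sqrt{\rho(y)}\ \le\ e^{Cr^{1/4}}\Big[Z_{\tilde\mu}(y)+e^{-\gamma n(y)-r^{0.9}}\Big].\tag{3}
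$$

The mechanism is as follows. At energy $E\ne0$, cells with $\Delta_x<|E|$ behave as vacancies. If their density is $q$, they suppress each directed path by $(1-q)^{\text{length}}$. Resonances and backscattering come from cells with $\Delta_x$ comparable to $|E|$, whose density is only of order $q^{1.1}/M$. We prove that these rarer cells cannot compensate for the vacancies. The lower bound holds because $H^{-1}$ can be reconstructed from the time evolution.

*The localized tail as a growing surface.—* The error in (3) is smaller than the polymer fluctuations, so the entire height field carries over. Let $\mathcal S$ be the Airy sheet [14], the universal two-point height function of the KPZ class.

**Theorem 2.** *There is $\kappa=\kappa(\theta)>0$ such that, for $k=\lfloor\kappa\xi r^{2/3}\rfloor$ and $l=\lfloor\kappa\eta r^{2/3}\rfloor$,*

$$
\frac{\ln\rho(x_k\to y_l)+4\gamma r}{2\sigma r^{1/3}}\ \Longrightarrow\ \mathcal S(\xi,\eta)\tag{4}
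$$

*in distribution, uniformly on compact sets of $(\xi,\eta)$.*

In particular, the log-density of one packet, read across the direction of decay, converges to $\mathcal A_2(\eta)-\eta^2$, where $\mathcal A_2$ is the Airy process. This gives the growth exponent $1/3$ measured in [6], together with all spatial correlations.

*Dominant source and roughness exponent.—* Let $k_r$ maximize $\rho(x_k\to y_0)$ over $|k|\le L$. It marks the point of the source line that transmits best to $y_0$.

**Theorem 3.** *The ratio $k_r/(\kappa r^{2/3})$ converges in distribution to the maximizer of $\mathcal A_2(\xi)-\xi^2$.*

The dominant source therefore wanders with exponent $2/3$. Reference [6] locates it through the response to a local perturbation, whereas our definition uses the densities directly.

*Tracy–Widom laws and the profile of the packet.—* Let $\chi_2$ and $\chi_1$ have the GUE and GOE TW laws.

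**Theorem 4.** *As $r\to\infty$,*

$$
\frac{\ln\rho(y_0)+4\gamma r}{2\sigma r^{1/3}}\ \Longrightarrow\ 
\begin{cases}\chi_2,&\text{point source at }0,\\ 2^{-2/3}\chi_1,&\text{line source}.\end{cases}\tag{5}
$$

*For the point source, the disorder average satisfies*

$$
\liminf_{r\to\infty}\frac1r\ln\mathbb E\,\rho(y_0)\ \ge\ -4\ln\frac{\theta-1}{2}\ >\ -4\gamma.\tag{6}
$$

Equation (5) proves, for this model, the scaling form proposed in Eq. (6) of [6], with explicit constants. The median log-density for a point source is

$$-4\gamma r+2\sigma\,\mathrm{med}(\chi_2)\,r^{1/3}+o(r^{1/3}).$$

Thus the typical profile has the predicted stretched-exponential correction.

The mean profile behaves differently. Equation (10) of [6] gives it the typical localization length, with corrections of order $r^{2/3}$ in the exponent. By (6), this cannot be a general asymptotic law, although it may fit a finite range of distances. The mean is dominated by deviations of $\ln\rho$ of order $r$, which lie outside the TW regime.

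*Conclusion.—* We have derived KPZ statistics from the unitary dynamics of a localized two-dimensional system with fixed disorder. The point-source law also holds on the infinite lattice for $e^{Cr^{1/4}}\le T\le e^r$ (SM, Sec. VI).

The model is designed so that one solvable energy controls the tail. The proof uses chiral symmetry and a broad mass distribution, and its constants are far from practical values. It does not cover the kicked rotor or the Anderson model with box disorder, where the dominant paths carry random phases or signs.

---

# Supplemental Materials

Throughout, $s=0.95$. In Secs. I and II, constants depend only on $\theta$. Later they may also depend on $M$ and $C_0$, except in conditions requiring $\delta$ to be small. "With high probability" (w.h.p.) means with probability tending to one as $r\to\infty$.

## I. Known results on the log-gamma polymer

For $0<\alpha<\theta$, the *stationary solution* $h_\alpha$ on a square is the positive function obeying

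$$h(y)=w_y\,[h(y-e_1)+h(y-e_2)].\tag{S1}$$

Its boundary ratios $h(y-e_1)/h(y)$ on the south side and $h(y-e_2)/h(y)$ on the west side are fresh independent Gamma variables, of shapes $\alpha$ and $\theta-\alpha$. We use three results.

**(P1)** [11] The ratios along any down-right path are independent, with these same laws. For different $\alpha$, the solutions can be coupled so that the horizontal ratios are everywhere ordered one way and the vertical ratios the opposite way. If $|\alpha-\theta/2|\le r^{-1/3}$, then $\mathrm{Var}\ln[h_\alpha(y_0)/h_\alpha(0)]\le Cr^{2/3}$.

**(P2)** [12] If $m\to\infty$ and $m'-m=o(m^{2/3})$, then

$$\frac{\ln Z(0,(m,m'))+\gamma(m+m')}{\sigma m^{1/3}}\Rightarrow\chi_2.$$

**(P3)** [13] The rescaled free energy converges to the directed landscape, uniformly on compact sets. In our coordinates this gives, with $k,l$ as in Theorem 2,

$$\frac{\ln Z(x_k,y_l)+2\gamma r}{\sigma r^{1/3}}\Rightarrow\mathcal S(\xi,\eta).$$

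We also need a concentration bound. Take $\alpha\in\{2\theta/5,\theta/2,3\theta/5\}$. Along a straight segment of $j$ edges, let $X$ be the increment of $\ln h_\alpha$ minus its mean. By (P1) and $\Psi'(x)\le2/x$ for $x\ge1$,

$$\ln\mathbb Ee^{tX}\le5t^2j/\theta\qquad(|t|\le\theta/5).$$

Apply Chernoff's inequality with $t=10^6$ and sum over all segments in a square of side $R$. Except with probability $CR^2e^{-10^6A/2}$, every segment satisfies

$$|X|\le A/2+j/20.\tag{S2}$$

The choice $t=R^{-0.45}$ similarly gives $|X|\le R^{0.55}$ for every segment, except with probability $Ce^{-cR^{0.1}}$.

Since $|\Psi(\alpha)-\gamma|\le1/4$, and any two points are joined by two segments, (S2) implies that $F=\ln h_\alpha+\gamma n$ obeys

$$|F(x)-F(y)|\le A+0.3|x-y|.\tag{S3}$$

## II. The Green function at every energy

For $\Omega\subset\Lambda$, let $G_\Omega(E;x,y)$ be the $2\times2$ block of $(K_\Omega-E\Delta^{-1})^{-1}$. By chiral symmetry its norm is even in $E$, so take $E=e^{-Mu}>0$. Set $\varepsilon_z=E/\Delta_z=e^{M(U_z-u)}$.

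Call $z$ *closed* if $U_z>u$ and *open* otherwise. A cell is closed with probability $q=(1+u_+)^{-10}$, where $u_+=\max(u,0)$. Put $v_z=-\varepsilon_z$ for closed cells and $v_z=1/\varepsilon_z$ for open cells.

### Single-cell averages

For every real symmetric $2\times2$ matrix $\Sigma$,

$$
\begin{gathered}
\mathbb E\big[\|(\Sigma+v_z)^{-1}\|^s;\ z\text{ open}\big]\le p,\qquad
\mathbb E\big[\|(\Sigma+v_z)^{-1}\|^s;\ z\text{ closed}\big]\le p,\\
\mathbb E\|(\Sigma-\varepsilon_z)^{-1}\|^s\le p\,\Theta,
\end{gathered}\tag{S4}
$$

where $p=C_1M^{-1}(1+u_+)^{-11}$, $\Theta=e^{12Mu_+}$, and $C_1$ is an absolute constant.

To see this, diagonalize $\Sigma$, change variables to $|v_z|=e^{M|U_z-u|}$, and use

$$\sup_\lambda\int_V^\infty|v-\lambda|^{-s}\,\frac{dv}{v}\le CV^{-s}.$$

On $U_z\ge u/2$, the density of $U_z$ is at most $C(1+u_+)^{-11}$, and we take $V=1$. On $U_z<u/2$, take $V=e^{Mu/2}$. For the last bound in (S4), integrate over $\varepsilon_z$ with $V=e^{-Mu_+}$.

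Let $\delta=\delta(E)$ be the power of two in $[p^{10/11},2p^{10/11})$. Choosing $M$ large makes $\delta$ as small as we wish, uniformly in $E$, and ensures

$$q\ge2\delta,\qquad p\le\delta^{1.1},\qquad\Theta\le e^{1/\delta^2}.\tag{S5}$$

### The comparison bound

Set $A=\frac1{200}\ln(1/\delta)$. Let $h$ be a positive function on $\Lambda$ and its neighboring cells, let $B$ be a set of *bad* cells, and let $N_0\ge0$. We call $(h,B,N_0)$ *$\delta$-admissible* if:

- **(A1)** $w_y[h(y-e_1)+h(y-e_2)]\le e^{\delta/4}h(y)$ for $y\in\Lambda\setminus B$.
- **(A2)** $F=\ln h+\gamma n$ satisfies $|F(x)-F(y)|\le A+|x-y|$.
- **(A3)** Any sequence of distinct cells $z_i\in\Lambda$, of total length $\mathcal L=\sum_i|z_{i+1}-z_i|$, contains at most $\delta^4\mathcal L+N_0$ bad cells.

Define $b(x,y)=|x-y|-n(y)+n(x)$. It is nonnegative and obeys the triangle inequality. Let $\mathbb E_\Delta$ denote the average over the masses only.

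**Proposition S1.** *Fix the $g_x$ and a $\delta(E)$-admissible triple that does not depend on the masses. For all $x,y\in\Omega\subset\Lambda$,*

$$
\mathbb E_\Delta\|G_\Omega(E;x,y)\|^s\le2\Theta^2e^{N_0/\delta^2}
\left[\frac{h(y)}{h(x)}\,e^{-\delta|x-y|-b(x,y)}\right]^s.\tag{S6}
$$

**Proof.** We use the fractional-moment method and the self-avoiding walk expansion [15], expanding around the diluted zero-energy problem.

*Step 1: an exact reformulation.* Declare $x$, $y$ and all bad cells to be closed, whatever their masses, and call them *forced*. For these cells $v_z=-\varepsilon_z$. Let $S$ and $O$ be the closed and open parts of $\Omega$, and put $G_0=K_O^{-1}$. Define

$$
\mathcal M=\mathcal G+\mathrm{diag}(v_z),\qquad
\mathcal G=\begin{pmatrix}-G_0&G_0K_{OS}\\K_{SO}G_0&K_S-K_{SO}G_0K_{OS}\end{pmatrix}.
$$

The identity $(K_O-\varepsilon)^{-1}=G_0+G_0(\varepsilon^{-1}-G_0)^{-1}G_0$ shows that $\mathcal M$ and $K_\Omega-\varepsilon$ have the same Schur complement on $S$. Hence $G_\Omega(x,y)=\mathcal M^{-1}(x,y)$.

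The real symmetric matrix $\mathcal G$ depends on the masses only through $S$. For $z\ne z'$, its block $\mathcal G(z,z')$ has at most one nonzero entry. Up to sign, that entry is the sum over up-right paths joining the two cells, in whichever order is possible. Interior cells must be open and have weight $w$. An endpoint has weight $w$ if open and $1$ if closed.

By (A1) and (A2), $w\le Ce^A$ outside $B$, so each endpoint weight is at most $Ce^A$. Let $Y(z,z')=Y(z',z)$ be the same path sum without endpoint weights, with the interior required only to lie in $\Lambda\setminus B$.

*Step 2: averaging the resonances.* Iterating the resolvent identity expresses $\mathcal M^{-1}(x,y)$ as a sum over sequences of distinct cells $x=z_0,\dots,z_k=y$. We call these cells vertices. Each term is a product of the blocks $\mathcal G(z_i,z_{i+1})$ and of factors $(\Sigma_i+v_{z_i})^{-1}$. The matrix $\Sigma_i$ is real symmetric and does not depend on $v_{z_0},\dots,v_{z_i}$.

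Use $|\sum a_i|^s\le\sum|a_i|^s$, condition on $S$, and integrate $v_{z_0},v_{z_1},\dots$ in that order. By (S4), an unforced vertex contributes at most $p$ divided by the probability of its status. Summing over its two statuses gives $2p$. A forced vertex contributes at most $p\Theta$.

*Step 3: averaging the vacancies.* Choose a directed path for each consecutive pair of vertices. Their concatenation joins $x$ to $y$, so it visits at least $|x-y|-k$ distinct cells that are not vertices. All of these must be open. By (S5), this has probability at most $e^{-2\delta(|x-y|-k)}$. The path weights are positive, so Jensen's inequality yields the $s$-th power of this factor.

By (A3) and (S5), the bad vertices together cost at most

$$e^{\delta^2\mathcal L+N_0/\delta^2}\le e^{s\delta\mathcal L/4+N_0/\delta^2}.$$

Dropping the self-avoidance constraint, we obtain

$$
\mathbb E_\Delta\|G_\Omega(x,y)\|^s\le\Theta^2e^{N_0/\delta^2}e^{-2s\delta|x-y|}\sum_{k\ge0}\mathcal T^k(x,y),\tag{S7}
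$$

where $\mathcal T(z,z)=0$ and

$$\mathcal T(z,z')=Cp\,e^{2A}\big[Y(z,z')e^{\delta|z-z'|/4}\big]^s.$$

*Step 4: summing the walks.* Induction on $j$ using (A1), followed by (A2), gives

$$
\sum_{z\le z',\ |z-z'|=j}h(z)Y(z,z')\le e^{\delta(j-1)/4}\big[h(z'-e_1)+h(z'-e_2)\big]\le Ce^{A+\delta j/4}h(z').\tag{S8}
$$

Here $\le$ between cells is the coordinatewise order. For a backward step, $z'\le z$ with $|z-z'|=j$, we apply (S8) with the roles exchanged and then (A2):

$$
Y(z,z')\frac{h(z)}{h(z')}\le Ce^{A+\delta j/4}\Big(\frac{h(z)}{h(z')}\Big)^2\le Ce^{3A+\delta j/4-2(\gamma-1)j}.\tag{S9}
$$

Use the weight $W(z)=[h(z)e^{\delta n(z)-b(x,z)}]^s$. Forward steps have $b(z,z')=0$, and backward steps have $b(z,z')=2j$. There are at most $j+1$ steps of each kind with length $j$. Hölder's inequality for (S8), together with (S9) and $\gamma\ge5$, gives

$$
\begin{aligned}
\sum_z\frac{W(z)\mathcal T(z,z')}{W(z')}
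&\le Cp\,e^{5A}\sum_{j\ge1}\Big[(j+1)^{1-s}e^{-s\delta j/2}+(j+1)e^{-sj}\Big]\\
&\le C\,\delta^{1.1}\,\delta^{-0.025}\,\delta^{-1.05}\le\tfrac12
\end{aligned}
$$

for small $\delta$. Thus $\sum_k\mathcal T^k(x,y)\le2W(y)/W(x)$. Inserting this in (S7) proves (S6). ∎

## III. Construction of the comparison functions

We need admissible triples for all dyadic $\delta$ under consideration. The constructions below use only the $g_x$ and auxiliary boundary variables.

### Very few vacancies: $\delta<r^{-1/50}$

Take $B=\varnothing$ and $N_0=0$. W.h.p., (S2) holds for the three stationary solutions on a square containing $\Lambda$ and its neighbors, with $A$ replaced by $A_r=10^{-4}\ln r$. Since $A_r\le A$, the function $h_{\theta/2}$ is admissible.

This suffices for (2), but (3) needs a sharper choice. Couple $h_-=h_{2\theta/5}$ and $h_+=h_{3\theta/5}$ as in (P1). For each source cell $x$, define

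$$h^x(z)=\min\Big\{\frac{h_-(z)}{h_-(x)},\frac{h_+(z)}{h_+(x)}\Big\}\qquad\text{for }n(z)\le0,$$

and extend $h^x$ to $n(z)>0$ by (S1). A minimum of solutions satisfies (A1).

Across each edge in $n\le0$, the ratio of values of $h^x$ lies between those of $h_-$ and $h_+$. This persists for $n>0$, because (S1) gives

$$
\frac{h(y)}{h(y-e_1)}=w_y\left[1+\frac{h(y-e_2)/h(y-e_1-e_2)}{h(y-e_1)/h(y-e_1-e_2)}\right],
$$

and likewise with $e_1,e_2$ exchanged. These updates preserve the ordering in (P1). Therefore $h^x$ inherits (S3) and is admissible.

Along the source line, $\ln h_-$ and $\ln h_+$ have opposite drifts per step, of magnitude $\Psi(3\theta/5)-\Psi(2\theta/5)\ge\ln(3/2)$. By (S2), $h^x(x')\le e^{A_r}e^{-|x-x'|/8}$ on that line. Hence, for $n(y)>0$,

$$
\frac{h^x(y)}{h^x(x)}\le e^{A_r}\sum_{n(x')=0}e^{-|x-x'|/8}\,g_{x'}Z(x',y).\tag{S10}
$$

### More vacancies: $\delta\ge r^{-1/50}$

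Now $A$ is too small for (S2) to hold throughout the sample, so we patch together local solutions. Put $\ell=\delta^{-4}$. For each $j\in\ell\mathbb Z^2$, construct $h_{\theta/2}$ on the square $j+[-3\ell,3\ell]^2$, with independent boundary variables. Let $f_j=\ln h_{\theta/2}+\gamma n$, normalized by $f_j(j)=0$.

Call the square good if $f_j$ satisfies (S3) and $|f_j|\le\ell^{2/3}$. Otherwise replace $f_j$ by zero and put the whole square in $B$. Since $A=(\ln\ell)/800$, Sec. I gives $\mathbb P(z\in B)\le\ell^{-100}$ for small $\delta$.

Using the tent functions $\tau_j(z)=\prod_{i=1}^2(1-|z_i-j_i|/\ell)_+$, define

$$F=\sum_j\tau_jf_j,\qquad h=e^{F-\gamma n}.$$

The tents sum to one and satisfy $\sum_j|\tau_j(z)-\tau_j(z')|\le2|z-z'|/\ell$. In particular $|F|\le\ell^{2/3}$. We check the three conditions.

*(A1).* For $y\notin B$, all relevant squares are good. Replacing $\tau_j(y-e_i)$ by $\tau_j(y)$ changes $F(y-e_i)$ by at most $2\ell^{-1/3}\le\delta/4$. By Hölder's inequality, a geometric mean of solutions of (S1) is a supersolution. This proves (A1).

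*(A2).* For $|z-z'|\le\ell$ we have $|F(z)-F(z')|\le A+(0.3+2\ell^{-1/3})|z-z'|$. For larger distances, use $|F|\le\ell^{2/3}$.

*(A3).* We use a lattice-animal type count [18]. Cells at mutual sup-distance greater than $12\ell$ are bad independently. Any sequence of $k$ distinct bad cells has a subsequence of $k'\ge k/(25\ell)^2$ cells separated in this way, and its length is no greater. Summing over separated bad sequences of $k'$ cells,

$$\mathbb E\sum e^{-\mathcal L/\ell^{10}}\le|\Lambda|\,(C\ell^{20}\ell^{-100})^{k'}\le|\Lambda|e^{-2k'}.$$

Multiply by $e^{k'}$, sum over $k'\ge1$, and apply Markov's inequality. With probability at least $1-1/r$, every such sequence has $k'\le\ell^{-10}\mathcal L+4\ln r$. This gives (A3) with $N_0=C\delta^{-8}\ln r$.

There are only $O(\ln r)$ values of $\delta$ in this range, so all these triples are admissible w.h.p. They satisfy

$$
N_0/\delta^2\le Cr^{1/5}\ln r,\qquad \frac{h(y)}{h(x)}\le e^{2\ell^{2/3}-\gamma[n(y)-n(x)]}.\tag{S11}
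$$

## IV. Upper bounds on the wave packet

Let $\mathcal E$ be the event

$$\max_\Lambda g_x\le r-2,\qquad\max_\Lambda U_x\le r^{1/4},\qquad\|K_\Lambda^{-1}\|\le r^3.$$

It holds w.h.p. For the last condition, note that $\|K_\Lambda^{-1}\|\le\sum_{x,y}Z(x,y)$, whose mean is at most $|\Lambda|$. On $\mathcal E$ the spectrum lies in

$$I=\{E_*\le|E|\le r\},\qquad E_*=r^{-3}e^{-Mr^{1/4}}.$$

We have $\Theta\le e^{Cr^{1/4}}$ on $I$, and $\int_IdE/|E|\le Cr^{1/4}$.

We use spectral averaging [17] in logarithmic variables. Let $\Phi\ge0$ be a function of energy that does not depend on $U_z$. Then

$$
\mathbb E_{U_z}\sum_\nu|\phi_\nu(z)|^2\Phi(E_\nu)\le\frac{20}{M}\int\Phi(E)\frac{dE}{|E|}.\tag{S12}
$$

Indeed, first-order perturbation theory gives $\partial\ln|E_\nu|/\partial U_z=-M|\phi_\nu(z)|^2$. For almost every $E$, the determinant $\det(K-E\Delta^{-1})$ is quadratic in $\varepsilon_z$, so the eigenvalue branches cross $E$ at most twice in total. The density of $U_z$ is at most $10$, and a change of variables proves (S12).

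For $x\ne z$, define

$$R(E;x,z)=\sum_{|z'-z|=1}\|G_{\Lambda\setminus z}(E;x,z')\|.$$

Set $R(E;z,z)=1$, and $R=\infty$ where the inverse does not exist. This function does not depend on $U_z$. The eigenvalue equation gives

$$|\phi_\nu(x)|\le\Delta_x^{-1/2}R(E_\nu;x,z)\,|\phi_\nu(z)|.$$

Every eigenfunction has a cell with $|\phi_\nu(z)|^2\ge1/|\Lambda|$. Consequently, on $\mathcal E$,

$$
Q(x,y)^{s/2}\le e^{Cr^{1/4}}\sum_{z}\sum_{\nu:\,E_\nu\in I}|\phi_\nu(z)|^2\,[R(E_\nu;x,z)R(E_\nu;y,z)]^{s/2}.
$$

Average the right side over the masses, using (S12) and the Cauchy–Schwarz inequality. Apply Proposition S1 from $x$ to $z'$ and from $z'$ to $y$, with the same function $h=h^{(\delta)}$ in both factors. By (A2), replacing $z'$ by $z$ costs at most a power of $r$. The value $h(z)$ then cancels.

The triangle inequalities for $|\cdot|$ and $b$, followed by Markov's inequality and a union bound over $x,y$, give w.h.p.

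$$
Q(x,y)\le e^{Cr^{1/4}}\max_\delta\ \frac{h^{(\delta)}(y)}{h^{(\delta)}(x)}\,e^{-\delta|x-y|-b(x,y)}.\tag{S13}
$$

The choice of $h^{(\delta)}$ may depend on $x$.

To prove (2), order the pair so that $n(y)\ge n(x)$ and use $h_{\theta/2}$ for $\delta<r^{-1/50}$. Then (S3), (S11) and the definition of $b$ give (2).

To prove the upper bound in (3), use $h^x$ instead. The range $\delta<r^{-1/50}$ is bounded by (S10). By (S11), the remaining range contributes at most $e^{-\gamma n(y)-r^{0.98}+Cr^{1/4}}$. Finally, $|\psi_t(y)|\le\sum_x\mu_xQ(x,y)$ for every $t$. ∎

## V. Lower bounds on the wave packet

Work on $\mathcal E$ and write $f(t)=\langle a_y|\psi_t\rangle$. Since $\Delta_x\le1$,

$$\langle a_y|H^{-1}|\psi_0\rangle=\sum_x\frac{\mu_xZ(x,y)}{\sqrt{\Delta_x\Delta_y}}\ge Z_\mu(y).\tag{S14}$$

We may assume $Z_\mu(y)>0$. Then $Z_\mu(y)\ge r^{-Cr}$.

*Time averages.* Let $X$ be a sum of $r^2$ independent variables, each uniform on $[-e/E_*,e/E_*]$. Then $|X|\le T_0=er^2/E_*$. For $E\in I$,

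$$
\Big|\frac1E-\mathbb E_X\int_0^{|X|}\sin(Et)\,dt\Big|=\frac{|\mathbb E_X\cos EX|}{|E|}\le\frac{e^{-r^2}}{E_*}.
$$

Together with (S14), this gives $\max_{t\le T_0}|f(t)|\ge Z_\mu(y)/(2T_0)$ for large $r$.

We convert the maximum to an average by a Nikolskii-type argument [19]. The functions $e^{-iE_\nu t}$ span a translation-invariant space of dimension at most $N=2|\Lambda|$. Take an orthonormal basis of it in $L^2[0,T/2]$. The sum of the squared moduli of the basis functions integrates to at most $N$, so it is at most $2N/T$ at some time. Translating that time to $t$, and using $|f(-t)|=|f(t)|$, gives

$$|f(t)|^2\le\frac{4N}{T}\int_0^T|f|^2\qquad(|t|\le T/2).$$

For every $T\ge2T_0$, the time-averaged density is therefore at least $Z_\mu(y)^2/(16NT_0^2)$. This is the lower bound in (3).

*Instantaneous density.* Chiral symmetry gives $f(t)=-2i\sum_{E_\nu>0}c_\nu\sin E_\nu t$ with real $c_\nu$. By (S14), $\max|c_\nu|\ge E_*Z_\mu(y)/N$.

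The positive eigenvalues are almost surely rationally independent. To see this, fix a nonzero integer vector $(m_\nu)$ and multiply $\sum_\nu\pm m_\nu E_\nu$ over all signs and all permutations of the eigenvalues. The product is a symmetric polynomial in the $E_\nu^2$, hence a polynomial in the $g_x$ and $\Delta_x^{1/2}$. It is not identically zero: letting $\Delta_x\to0$ with $g_x\Delta_x$ fixed produces decoupled dimers with arbitrary energies. It therefore vanishes with probability zero.

The phases $E_\nu t$ thus equidistribute as $T\to\infty$. Conditioning on all phases except the one with the largest $|c_\nu|$, we find that

$$|f(t)|\le r^{-10}\max|c_\nu|$$

holds for a fraction of times at most $Cr^{-5}$. A union bound over the $O(r^3)$ sources and observation cells completes the proof of Theorem 1. ∎

## VI. Limit laws and the mean density

For any stationary solution, iterating (S1) gives $Z(x,y)\le w_xh_\alpha(y)/h_\alpha(x)$. On $\mathcal E$ we have $w_x\le r^3$. By Sec. I, w.h.p.

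$$Z(x,y)\le e^{-\gamma[n(y)-n(x)]+Cr^{0.55}}\qquad\text{for all }x,y\in\Lambda.\tag{S15}$$

*Airy sheet.* Apply (3) to the source $x_k$. By (S15), the terms of $Z_{\tilde\mu}$ with $|k'-k|>r^{0.56}$ are negligible. Since $r^{0.56}\ll r^{2/3}$ and the limit in (P3) is continuous, the logarithm of the remaining sum is $\ln Z(x_k,y_l)+o(r^{1/3})$. This holds in probability, uniformly on compact sets. Thus (P3) proves Theorem 2.

*Point source.* The GUE law in (5) follows from Theorem 2. It can also be obtained from (P2) without (P3), by a slow-decorrelation argument [20].

Let $k_*$ maximize $g_{x_k}Z(x_k,y_0)$ over $|k|\le r^{0.56}$. It depends only on cells with $n>0$. With $j=\lceil r^{0.9}\rceil$ and $z=(-j,-j)$,

$$Z(z,y_0)\ge Z(z,x_{k_*})\;g_{x_{k_*}}Z(x_{k_*},y_0).$$

By independence and (P2), $\ln Z(z,x_{k_*})=-2\gamma j+O_{\mathbb P}(r^{0.3})$. Hence (3) and (S15) place $\frac12\ln\rho(y_0)$ between $\ln Z(0,y_0)$ and $\ln Z(z,y_0)+2\gamma j$, up to $o_{\mathbb P}(r^{1/3})$. By (P2), both bounds have the same rescaled limit $\chi_2$.

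*Line source and dominant source.* We must exclude distant starting points. Take $\alpha=\theta/2-r^{-1/3}$. By (P1),

$$\ln[h_\alpha(y_0)/h_\alpha(0)]=-2\gamma r+O_{\mathbb P}(r^{1/3}).$$

Also, $\ln[h_\alpha(x_k)/h_\alpha(0)]$ for $k\ge0$ is a random walk with bounded step variance and drift at least $cr^{-1/3}$. Kolmogorov's inequality on dyadic ranges shows that it exceeds $ckr^{-1/3}/2$ for all $k\ge Jr^{2/3}$, except with probability $C/J$. The same argument applies to negative $k$ by reflection. Outside events of that probability,

$$\max_{|k|\ge Jr^{2/3}}\ln Z(x_k,y_0)\le-2\gamma r-\big(cJ/2-O_{\mathbb P}(1)\big)r^{1/3},$$

where the $O_{\mathbb P}(1)$ term does not depend on $J$.

Letting $J\to\infty$, we conclude from (P3) and (3) that the maximum over sources and its location converge to those of $\mathcal S(\xi,0)$. This process has the law of $\mathcal A_2(\xi)-\xi^2$. Its maximizer is almost surely unique, and its maximum has the law of $2^{-2/3}\chi_1$ [16]. This proves Theorem 3.

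For the line source, $\tilde\mu\le C\mu$, and $\ln Z_\mu(y_0)$ differs from $\max_k\ln Z(x_k,y_0)$ by $O(\ln r)$. This proves the GOE law in (5).

*Mean density.* Write $Z=Z(0,y_0)$. The time-averaged lower bound of Sec. V holds everywhere on $\mathcal E$, so

$$\mathbb E\rho(y_0)\ge e^{-Cr^{1/4}}\mathbb E[Z^2\mathbf 1_{\mathcal E}]\ge e^{-Cr^{1/4}}(\mathbb EZ)^2\,\mathbb P^*(\mathcal E)^2,$$

where $d\mathbb P^*=Z\,d\mathbb P/\mathbb EZ$. Under $\mathbb P^*$, the $g_x$ on one uniformly chosen path have shape $\theta-1$, and all other laws are unchanged. The estimates for $\mathcal E$ therefore still give $\mathbb P^*(\mathcal E)\to1$. Since

$$\mathbb EZ=\binom{2r}{r}(\theta-1)^{-2r-1}\qquad\text{and}\qquad\Psi(x)>\ln(x-\tfrac12),$$

we obtain (6). The instantaneous density has the same mean as the infinite-time average, so Theorem 4 is proved. ∎

*Infinite lattice.* Take $C_0=4\gamma+4$ and a point source at $0$. By Duhamel's formula and (2), the evolutions on $\Lambda$ and on $\mathbb Z^2$ differ in norm by at most $t\,e^{Cr^{1/4}-L/2}$. For $t\le e^r$, this is negligible compared with the amplitude $e^{-2\gamma r+O_{\mathbb P}(r^{1/3})}$. The GUE law therefore holds on $\mathbb Z^2$ for time averages with $e^{Cr^{1/4}}\le T\le e^r$.
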